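\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\su}{\mathsf u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\p}{\partial}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Interacting dynamical systems on self-similar networks:\\
a criterion for the continuum limit and sharp convergence rates}
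\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study interacting particle systems on self-similar networks generated by an arbitrary contracting iterated function system, arbitrary probability weights, and an arbitrary integrable kernel $W$. For $W\ge0$, we prove that the continuum limit exists for all bounded Lipschitz interactions and all initial data if and only if a branching process built from $W$ does not explode. The same criterion governs uniqueness for the limiting equation, convergence on sparse random networks, and the mean-field limit. In terms of the degree distribution alone, the exact threshold is an Osgood condition. It allows exponential tails and excludes power laws. These results remove the separation, uniformity, square integrability, and bounded degree assumptions from recent theorems of Medvedev.

For bounded degrees, we find the exact order of the error. On the deterministic network it is the best approximation error of the solution. On a nondegenerate random network with uniform weights and mean degree of order $d_n\to\infty$, it is almost surely that quantity plus $d_n^{-1/2}$, however slowly $d_n$ grows.
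\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification.} 34C15, 28A80, 45J05, 60J80, 05C80.}

\noindent{\small{\it Keywords and phrases.} Interacting particle system, self-similar network, graphon, continuum limit, mean-field limit, explosion, Osgood condition, rate of convergence.}

\section{Introduction}

An interacting particle system (IPS) on a network is a system of differential equations in which every node follows its own dynamics and is forced by its neighbors. For a large network, one replaces this system by the nonlocal equation
\begin{equation}\label{heat}
\p_tu(t,x)=F(t,u(t,x))+\int_KW(x,y)D\big(u(t,x),u(t,y)\big)\,d\nu(y),\qquad u(0,\cdot)=g,
\end{equation}
or by the associated Vlasov equation. The probability space $(K,\nu)$ labels the particles, and the kernel $W$ records the limiting connectivity. For $K=[0,1]$, these approximations were justified in \cite{Med14,Med19,KVM18}.

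Medvedev \cite{Med26} extended the theory to self-similar networks, for which $K$ is the attractor of an iterated function system (IFS). His continuum and mean-field limits \cite[Theorems 4.3, 4.5]{Med26} assume that the coding of $K$ is essentially injective, that the weights defining $\nu$ are uniform, that $W\in L^2$, and that the degree function
\begin{equation}\label{degree}
b(x)=\int_K\big(|W(x,y)|+|W(y,x)|\big)\,d\nu(y)
\end{equation}
is bounded. For similitudes with a common ratio $\lambda$ whose sibling cells are translates of each other, he obtains the rate $\lambda^{\alpha n}$ for data of smoothness $\alpha$ \cite[Theorem 7.7]{Med26}. These results were used in \cite{MT26} to approximate PDEs transported to fractals. Galerkin rates for linear scattering problems on multifractal sets are derived in \cite{CW26}.

Bounded degrees are also assumed in the Euclidean results of \cite{Med19,KVM22}. Power law graphs are handled in \cite{Med19} only after dividing the coupling by the degree. Crucianelli and Tangpi \cite{CT24} allow square integrable graphons, but require the drift to be Lipschitz in the state uniformly over all finite interaction measures. This fails in general for \eqref{heat}, where the Lipschitz constant is proportional to the degree. On random graphs with bounded graphons, laws of large numbers are known whenever the mean degree $d_n$ diverges \cite{OR19,BCW23}. For \eqref{heat}, the sampling error is bounded in \cite{KVM22} by $d_n^{-1/2+\epsilon}$ when $d_n$ is a power of the number of nodes. See \cite{YWT26} for related estimates for graph neural ODEs.

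In this paper, we determine for which nonnegative kernels the continuum limit holds. We impose no geometric condition on the IFS and no condition on the weights. Our results are as follows.
\begin{enumerate}
\item For every $W\in L^1$, deterministic and sparse random networks approach the \emph{set} of solutions of \eqref{heat} (Theorem~\ref{thm.set}).
\item For $W\ge0$, they converge for all $F,D,g$ if and only if a branching process associated with $W$ does not explode (Theorem~\ref{thm.main}). The same condition yields the mean-field limit (Theorem~\ref{thm.Vlasov}).
\item An Osgood condition on $b$ rules out explosion and gives explicit rates. No weaker condition on the distribution of $b$ suffices (Theorem~\ref{thm.Osgood}).
\item For bounded $b$, we bound the $L^2$ error from above and from below by the same quantity (Theorem~\ref{thm.rate}). This extends the rate $\lambda^{\alpha n}$ to every IFS and to kernels outside $L^2$, and removes the loss $d_n^\epsilon$. It also shows that the estimates stated in \cite{Med26} for random networks need an additional term (Example~\ref{ex.random}).
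\end{enumerate}
To our knowledge, the criterion and the degree threshold are new even for $K=[0,1]$.

Several ideas come from other settings. Branching representations of nonlinear equations, and the link between explosion and nonuniqueness, go back to \cite{Sav69,McK75,LS97}; see also \cite{DPTW}. Our use of the Osgood condition follows Yudovich's approach to unbounded vorticity \cite{Yud95}. The doubly exponential scales of \S\ref{sec.rankone} are familiar from explosion criteria for branching processes \cite{ADGO13}; see also \cite{Iyer}. The cut norm is used to compare dynamics on sparse graphs in \cite{OR19}.

Section~\ref{sec.fractals} fixes the notation for fractals. Section~\ref{sec.IPS} introduces the models and states the results. Section~\ref{sec.prep} contains three tools: a compactness theorem, estimates for random networks, and a Gronwall-type lemma. We prove the limit theorems in Section~\ref{sec.conv} and the rates in Section~\ref{sec.rate}. Examples and a discussion follow in Sections~\ref{sec.examples} and~\ref{sec.discuss}.

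\section{Background on fractals}\label{sec.fractals}

An IFS is a family $\{f_i\}_{i\in[k]}$ of injective contractions of $\R^d$ without a common fixed point. Let $\lambda<1$ be the largest of their Lipschitz constants and let $K$ be the attractor \cite{Hut81}. Fix a probability vector $p$ with positive entries and put $p_*=\max_ip_i<1$. Let $\mu$ be the corresponding Bernoulli measure on $\Sigma=[k]^{\mathbb N}$, let $\Pi:\Sigma\to K$ be the natural projection, and let $\nu=\Pi_*\mu$. For a word $w\in\Sigma_n=[k]^n$, write $[w]$ for its cylinder and set
\[
f_w=f_{w_1}\circ\dots\circ f_{w_n},\qquad p_w=p_{w_1}\cdots p_{w_n},\qquad\nu_w=(f_w)_*\nu .
\]
Then $\nu=\sum_{|w|=n}p_w\nu_w$. The cells $f_w(K)$ may overlap in any way.

\begin{lemma}\label{lem.atoms}
The measures $\nu$ and $\nu_w$ have no atoms.
\end{lemma}
\begin{proof}
Suppose $\nu$ has atoms, and let $A$ be the finite set of atoms of maximal mass. The identity $\nu(\{x\})=\sum_ip_i\nu(f_i^{-1}\{x\})$ and injectivity give $A\subset f_i(A)$ for every $i$. Hence $A$ has diameter zero and consists of a common fixed point, a contradiction. Finally, $\nu_w\le\nu/p_w$.
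\end{proof}

We identify a function $\phi$ on $K$ with $\phi\circ\Pi$, which preserves the $L^q$ norms $\|\cdot\|_q$. Let $P_n$ be the conditional expectation on $\Sigma$ given the first $n$ letters. On $[w]$, the function $P_n\phi$ equals $\phi_w=\int\phi\,d\nu_w$. For a kernel, $P_nW$ denotes the average in the \emph{first variable only}, whereas $W^n$ is the step kernel with the values
\[
W_{wv}=\iint W\,d\nu_w\,d\nu_v\quad\text{on }[w]\times[v].
\]
By martingale convergence, $P_n\phi\to\phi$, $P_nW\to W$, and $W^n\to W$ in $L^1$.

\section{Self-similar IPS}\label{sec.IPS}

\subsection{The model}

Fix $T>0$. We call $F:[0,T]\times\R^N\to\R^N$ and $D:\R^N\times\R^N\to\R^N$ \emph{admissible} if $F$ is continuous, $|D|\le1$, and for some $L\ge2$,
\[
|F(t,u)-F(t,u')|\le L|u-u'|,\qquad|D(u,v)-D(u',v')|\le L(|u-u'|+|v-v'|).
\]
Throughout, $F$ and $D$ are admissible, $W\in L^1(K\times K,\nu\times\nu)$, and $g\in L^1(K,\nu;\R^N)$. A \emph{solution} of \eqref{heat} is a measurable function $u$ such that, for a.e.\ $x$, the curve $u(\cdot,x)$ is continuous and satisfies the time-integrated equation on $[0,T]$. We write $\|u\|_{q,T}=\sup_{t\le T}\|u(t)\|_q$. Constants $c,C>0$ are deterministic and do not depend on the discretization level.

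The deterministic self-similar IPS is
\begin{equation}\label{IPS}
\dot u_w=F(t,u_w)+\sum_{|v|=n}p_vW_{wv}D(u_w,u_v),\qquad u_w(0)=g_w,\qquad w\in\Sigma_n.
\end{equation}
If $W\ge0$ and $\rho_n\in(0,1]$, we also consider the random network
\begin{equation}\label{rIPS}
\dot\su_w=F(t,\su_w)+\rho_n^{-1}\sum_{|v|=n}p_v\xi_{wv}D(\su_w,\su_v),\qquad\su_w(0)=g_w .
\end{equation}
Here $\xi_{wv}$, $w,v\in\Sigma_n$, are independent Bernoulli variables with means $1\wedge\rho_nW_{wv}$. Whenever \eqref{rIPS} is mentioned, we assume
\begin{equation}\label{sparse}
\delta_n:=(p_*^n/\rho_n)^{1/2}\to0,\qquad\tau_n:=\|(W-\rho_n^{-1})_+\|_1\to0 .
\end{equation}
For uniform weights, $\delta_n^{-2}=\rho_nk^n$ is the order of the mean degree. The second condition holds if $\rho_n\to0$ or if $W\le1$.

Put $u^n=\sum_wu_w\1_{[w]}$ and $\su^n=\sum_w\su_w\1_{[w]}$. Thus
\[
\|u(t)-u^n(t)\|_q^q=\sum_{|w|=n}p_w\int|u(t,x)-u_w(t)|^q\,d\nu_w(x).
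\]
If the coding is essentially injective, then $p_w\nu_w$ is the restriction of $\nu$ to $f_w(K)$. In that case, \eqref{IPS}, \eqref{rIPS} with $\rho_n=1$, and the norms coincide with those of \cite{Med26}.

\subsection{Continuum limit}

\begin{theorem}\label{thm.set}
The set $\cS$ of solutions of \eqref{heat} is a nonempty compact subset of $C(0,T;L^1)$. In this space, $\dist(u^n,\cS)\to0$, and $\dist(\su^n,\cS)\to0$ almost surely.
\end{theorem}

Let $a(x)=\int|W(x,y)|\,d\nu(y)$. After changing $W$ on a null set, $a$ is finite everywhere. Consider the following branching process with types in $K$. Individuals are immortal and reproduce independently. An individual of type $x$ has children at the points of a Poisson process in time and type with intensity
\[
dt\otimes\big(a(x)\,\delta_x(dy)+|W(x,y)|\,\nu(dy)\big).
\]
The two terms reflect the dependence of $D$ on its two arguments. Let $\zeta(t,x)$ be the probability that a single ancestor of type $x$ has infinitely many descendants by time $t$.

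\begin{definition}
The kernel $W$ is \emph{explosive} if $\int\zeta(t,x)\,d\nu(x)>0$ for some $t$.
\end{definition}

\begin{theorem}\label{thm.main}
For $0\le W\in L^1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $W$ is not explosive.
\item[(ii)] For all $F,D,g$, problem \eqref{heat} has exactly one solution.
\item[(iii)] For all $F,D,g$, the sequence $u^n$ converges in $C(0,T;L^1)$.
\item[(iv)] For all $F,D,g$, the sequence $\su^n$ converges in $C(0,T;L^1)$ almost surely.
\end{enumerate}
When they hold, both limits equal the solution of \eqref{heat}. When they fail, they fail for the scalar model
\begin{equation}\label{Dstar}
F=0,\qquad D(u,v)=\tfrac12\cos u\,(\sin u+\sin v).
\end{equation}
Namely, there is more than one solution with $g=0$, and both networks diverge for a residual set of data $g:K\to\{-\pi,\pi\}$. For signed $W\in L^1$, (i) still implies (ii) and (iii).
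\end{theorem}

\subsection{Mean-field limit}

Let $(\fm^x_0)_{x\in K}$ be a measurable family of probability measures on $\R^N$. The Vlasov equation reads
\begin{equation}\label{Vlasov}
\p_t\fm^x_t+\operatorname{div}_z(\mathcal V\fm^x_t)=0,\qquad
\mathcal V(t,z,x)=F(t,z)+\iint W(x,y)D(z,z')\,d\fm^y_t(z')\,d\nu(y).
\end{equation}
By a solution we mean a measurable family $\fm_t^x$ which, for a.e.\ $x$, is the image of $\fm_0^x$ under the flow of $\mathcal V(\cdot,\cdot,x)$. Solve the differential equations in \eqref{IPS} at level $n=m+\ell$ with arbitrary initial values, and set
\[
\fm^w_{\ell,t}=\sum_{|j|=\ell}p_j\delta_{u_{wj}(t)},\qquad
\Delta_{m,\ell}(t)=\sum_{|w|=m}p_w\int d_{BL}(\fm^w_{\ell,t},\fm^x_t)\,d\nu_w(x),
\]
where $d_{BL}$ is the bounded Lipschitz distance.

\begin{theorem}\label{thm.Vlasov}
If $W\in L^1$ is not explosive, then \eqref{Vlasov} has exactly one solution. Moreover, $\sup_{t\le T}\Delta_{m,\ell}(t)\to0$ along every sequence for which $m\to\infty$ and $\Delta_{m,\ell}(0)\to0$.
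\end{theorem}

For $W\ge0$, the hypothesis is necessary for this to hold for all data. Indeed, every solution of \eqref{heat} gives the solution $\fm^x_t=\delta_{u(t,x)}$ of \eqref{Vlasov}.

\subsection{Convergence rates}

Let $b^*$ be the decreasing rearrangement on $(0,1)$ of the degree function \eqref{degree}, and let $\Lambda(s)=\int_0^{s\wedge1}b^*$. The \emph{Osgood condition} is
\begin{equation}\label{Osgood}
\int_0^1\frac{ds}{\Lambda(s)}=\infty .
\end{equation}
Since $\Lambda(s)\ge s\|b\|_1$ on $[0,1]$, it is equivalent to $\int_0^1ds/(s+\Lambda(s))=\infty$. Under \eqref{Osgood}, define $\Phi_r(\epsilon)$ by
\[
\int_\epsilon^{\Phi_r(\epsilon)}\frac{ds}{s+\Lambda(s)}=r,\qquad\Phi_r(0)=0 .
\]
Then $\Phi_r(\epsilon)\to0$ as $\epsilon\to0$.

\begin{theorem}\label{thm.Osgood}
(a) Under \eqref{Osgood}, $W$ is not explosive. With $\epsilon_n=\|g-P_ng\|_1+T\|W-P_nW\|_1$, we have
\begin{align*}
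\|u-u^n\|_{1,T}&\le\Phi_{LT}(\epsilon_n),\\
\|u-\su^n\|_{1,T}&\le\Phi_{2LT}\big(\epsilon_n+C(\delta_n+\tau_n)\big)\quad\text{a.s.\ for all large }n,\\
\sup_{t\le T}\Delta_{m,\ell}(t)&\le2\Phi_C\big(C\Delta_{m,\ell}(0)+C\|W-W^m\|_1\big).
\end{align*}
(b) Let $0\le a\in L^1(K,\nu)$, and suppose that $b=2a$ violates \eqref{Osgood}. Then the kernel $W(x,y)=a(x)a(y)/\|a\|_1$, whose degree function is $b$, is explosive.
\end{theorem}

If $b^*(s)\asymp\log(1/s)\,(\log\log(1/s))^\gamma$ near $s=0$, then \eqref{Osgood} holds exactly when $\gamma\le1$. In particular, there are symmetric explosive kernels that belong to every $L^q$, $q<\infty$. If $\int e^{cb}\,d\nu<\infty$, then $\Lambda(s)\le Cs\log(e/s)$ on $(0,1]$, so that
\begin{equation}\label{holder}
\Phi_r(\epsilon)\le e\,\epsilon^{\exp(-Cr)}\quad\text{for small }\epsilon .
\end{equation}
Example~\ref{ex.loss} shows that this decay of the exponent does occur.

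For bounded degrees, we work in $L^2$. Let $\|V\|_{2,1}$ be the $L^2$ norm of $x\mapsto\|V(x,\cdot)\|_1$.

\begin{theorem}\label{thm.rate}
Let $b\in L^\infty$ and $g\in L^2$, and put $\cE_n=\|u-P_nu\|_{2,T}$.

(a) For all $n$,
\[
\cE_n\le\|u-u^n\|_{2,T}\le C\cE_n,\qquad\cE_n\le C\big(\|g-P_ng\|_2+\|W-P_nW\|_{2,1}\big).
\]

(b) If $0\le W\le1$, then $\|u-\su^n\|_{2,T}\le C(\cE_n+\delta_n)$ almost surely for all large $n$.

(c) Suppose in addition that $p$ is uniform, that $\rho_n\to\rho\in[0,1]$, and that for some $t\le T$ the function $W(1-\rho W)\,D(u(t,x),u(t,y))$ does not vanish a.e.\ on $K\times K$. Then
\[
\|u-\su^n\|_{2,T}\ge c(\cE_n+\delta_n)\quad\text{almost surely for all large }n .
\]
\end{theorem}

Since $\|W-P_nW\|_{2,1}\le\|W-W^n\|_2$, part (a) contains the deterministic estimate of \cite[Theorem 4.3]{Med26}. It requires no regularity of $W$ in the second variable.

\section{Preparation}\label{sec.prep}

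\subsection{Compactness}

Let $X$ be a standard Borel probability space, whose measure we denote by $dx$ or $dy$. For $V\in L^1(X\times X)$, define $a_V$ and $b_V$ in the same way as $a$ and $b$, and let
\begin{gather*}
M_V[u](x)=\int V(x,y)D(u(x),u(y))\,dy,\qquad Q_V\theta(x)=\int|V(x,y)|\big(\theta(x)+\theta(y)\big)\,dy,\\
\|V\|_\square=\sup_{|\phi|\le1}\Big\|\int V(\cdot,y)\phi(y)\,dy\Big\|_1 .
\end{gather*}
Note that $\int Q_V\theta=\int b_V\theta$. We abbreviate $Q=Q_W$. Solutions on $X$ with data $(V,g)$ are defined as before; here $g$ need only be measurable. By Gronwall's inequality,
\begin{equation}\label{apriori}
\sup_{t\le T}|u(t,x)|\le C\big(1+|g(x)|+a_V(x)\big).
\end{equation}

Let $u$ and $v$ be solutions with kernels $V$ and $V'$, and let $e=|u-v|$. Because $|D|\le1$ and $L\ge2$, we have $|M_V[u]-M_V[v]|\le LQ_V(1\wedge e)$. Therefore, a.e.\ on $X$,
\begin{equation}\label{basic}
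e(t)\le e(0)+\int_0^t\Big(Le+LQ_V(1\wedge e)+|M_{V-V'}[v]|\Big)ds .
\end{equation}
Applying Gronwall's inequality at each point, we see that $\theta=1\wedge e$ satisfies
\begin{equation}\label{basic2}
\theta(t)\le C\big(\theta(0)+a_{V-V'}\big)+C\int_0^tQ_V\theta\,ds,\qquad C=C(L,T).
\end{equation}

\begin{proposition}\label{prop.compact}
Let $u_n$ be solutions on $X$ with data $(V_n,g_n)$. Suppose that $\|V_n-V\|_\square\to0$, that $\{a_{V_n}\}$ is uniformly integrable, and that $g_n\to g$ in measure. Then a subsequence converges, uniformly in $t$ for a.e.\ $x$, to a solution with data $(V,g)$. If $g_n\to g$ in $L^1$, it also converges in $C(0,T;L^1)$. In particular, a solution exists for all data $(V,g)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $r_n=M_{V_n-V}[u_n]$ and $A_n=a_{V_n}+a_V$. By \eqref{apriori}, the measure of $E_{n,R}=\{x:\sup_t|u_n(t,x)|>R\}$ tends to zero as $R\to\infty$, uniformly in $n$. Let $z_1,\dots,z_J$ be an $\epsilon$-net of the ball of radius $R$ in $\R^N$. For $x\notin E_{n,R}$,
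\[
|r_n(t,x)|\le L\epsilon A_n(x)+\sum_{j=1}^J\Big|\int(V_n-V)(x,y)D(z_j,u_n(t,y))\,dy\Big| .
\]
Hence
\[
\|r_n(t)\|_1\le\int_{E_{n,R}}A_n+L\epsilon\|A_n\|_1+JN\|V_n-V\|_\square .
\]
Letting $n\to\infty$, then $\epsilon\to0$ and $R\to\infty$, we get $\sup_t\|r_n(t)\|_1\to0$.

\emph{Step 2.} Pass to a subsequence with two properties. First, $g_n(x)\to g(x)$ and $\int_0^T|r_n(t,x)|\,dt\to0$ for a.e.\ $x$. Second, for each $z\in\mathbb Q^N$, the functions $D(z,u_n(\cdot,\cdot))$ converge weak-$*$ in $L^\infty([0,T]\times X)$.

Fix $x$ outside the exceptional null sets, with $a_V(x)<\infty$, and set
\[
B_n(t,z)=\int V(x,y)D(z,u_n(t,y))\,dy .
\]
These fields are bounded by $a_V(x)$ and are $La_V(x)$-Lipschitz in $z$. The limit
\[
I_t(\gamma)=\lim_n\int_0^tB_n(s,\gamma(s))\,ds
\]
exists for step functions $\gamma$ with rational values, by weak-$*$ convergence. By uniform approximation, it exists for all continuous $\gamma$, and $|I_t(\gamma)-I_t(\gamma')|\le La_V(x)\int_0^t|\gamma-\gamma'|$.

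The curve $\gamma_n=u_n(\cdot,x)$ solves $\dot\gamma_n=F(t,\gamma_n)+B_n(t,\gamma_n)+r_n(t,x)$. Thus the curves $\gamma_n-\int_0^\cdot r_n$ are uniformly bounded and uniformly Lipschitz, and $\{\gamma_n\}$ is precompact in $C([0,T])$. Every limit point satisfies
\[
\gamma(t)=g(x)+\int_0^tF(s,\gamma(s))\,ds+I_t(\gamma).
\]
By Gronwall's inequality, this equation has at most one solution. Therefore $\gamma_n$ converges without any further extraction.

\emph{Step 3.} The pointwise limit $u$ is measurable, and by dominated convergence it is a solution with data $(V,g)$. If $g_n\to g$ in $L^1$, then $\sup_t|u_n-u|$ is uniformly integrable by \eqref{apriori}, and so it tends to zero in $L^1$.

For existence, approximate $V$ in $L^1$ and $g$ in measure by step functions on finite partitions of $X$. For such data, the equation is a finite Lipschitz system of ODEs.
\end{proof}

\subsection{Random networks}

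Let $V_n$ be the step kernel with values $\xi_{wv}/\rho_n$. Then $u^n$ and $\su^n$ are solutions on $\Sigma$ with data $(W^n,P_ng)$ and $(V_n,P_ng)$. Since $\E V_n=W^n\wedge\rho_n^{-1}$, Jensen's inequality gives
\begin{equation}\label{trunc}
\|W^n-\E V_n\|_1\le\tau_n .
\end{equation}
Put $\eta=V_n-\E V_n$ and $\beta_n=|b_{V_n}-\E b_{V_n}|$. Given deterministic continuous functions $c_{wv}:[0,T]\to\R^N$ with $|c_{wv}|\le1$, let $Z^n(t)$ be the step function with values
\begin{equation}\label{Z}
Z_w(t)=\sum_{|v|=n}p_v\eta_{wv}c_{wv}(t).
\end{equation}
Cut norm convergence of sparse $W$-random graphs is known \cite{BCCZ19}. We need a weighted quantitative form, for which we use the symmetrization argument of \cite{GT09}.

\begin{lemma}\label{lem.random}
(a) Almost surely, for all large $n$,
\[
\|\eta\|_\square+\int_0^T\|Z^n\|_1\,dt+\|\beta_n\|_1\le C\delta_n .
\]
(b) Let $W\le1$ and $q\in\{2,4\}$. Then $\Xi_n=\delta_n^{-q}\int_0^T\|Z^n\|_q^q\,dt$ satisfies $\E\Xi_n\le C$ and $\Xi_n-\E\Xi_n\to0$ almost surely. Moreover, $\|\beta_n\|_4\le C\delta_n$ almost surely for all large $n$.
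\end{lemma}

\begin{proof}
The claims about $\beta_n$ follow from those about $Z^n$, applied with a constant unit vector $c_{wv}$ to $\eta$ and to its transpose. We shall use
\begin{equation}\label{moments}
\E(p_v\eta_{wv})^2\le\delta_n^2p_vW_{wv},\qquad|p_v\eta_{wv}|\le\delta_n^2,
\end{equation}
and the same bounds with $p_w$ in place of $p_v$.

(a) By \eqref{moments} and the Cauchy--Schwarz inequality,
\begin{equation}\label{meanZ}
\E\|Z^n(t)\|_1\le\delta_n\sum_wp_w\Big(\sum_vp_vW_{wv}\Big)^{1/2}\le\delta_n\|W\|_1^{1/2}.
\end{equation}
Next, $\|\eta\|_\square=\max_\phi\sum_w|t_w(\phi)|$, where $\phi\in\{\pm1\}^{\Sigma_n}$ and $t_w(\phi)=\sum_vp_wp_v\eta_{wv}\phi_v$. Let $\varepsilon_w$ be independent random signs. The contraction principle \cite[Theorem 4.12]{LT91} gives
\[
\E\max_\phi\Big|\sum_w\varepsilon_w|t_w(\phi)|\Big|\le2\,\E\max_\phi\Big|\sum_w\varepsilon_wt_w(\phi)\Big| .
\]
Centering and symmetrizing the independent rows, we obtain
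\[
\E\|\eta\|_\square\le\max_\phi\sum_w\E|t_w(\phi)|+4\,\E\sum_vp_v\Big|\sum_w\varepsilon_wp_w\eta_{wv}\Big|\le5\delta_n\|W\|_1^{1/2},
\]
where both terms are estimated as in \eqref{meanZ}.

Changing a single $\xi_{wv}$ changes $\|\eta\|_\square+\int_0^T\|Z^n\|_1\,dt$ by at most $(1+T)p_wp_v/\rho_n$. By the Efron--Stein inequality \cite{BLM13}, the variance of this sum is at most
\[
(1+T)^2\sum_{w,v}p_w^2p_v^2W_{wv}/\rho_n\le Cp_*^n\delta_n^2 .
\]
So the sum exceeds its mean by $\delta_n$ with probability at most $Cp_*^n$, and the Borel--Cantelli lemma applies.

(b) For $2\le r\le8$, Rosenthal's inequality \cite{BLM13} and \eqref{moments} give
\[
\E|Z_w(t)|^r\le C\Big(\sum_v\E(p_v\eta_{wv})^2\Big)^{r/2}+C\sum_v\E|p_v\eta_{wv}|^r\le C(\delta_n^r+\delta_n^{2r-2})\le C\delta_n^r .
\]
Hence $\E\Xi_n\le C$. As the rows are independent, $\operatorname{Var}\Xi_n\le C\sum_wp_w^2\le Cp_*^n$, which is summable.
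\end{proof}

\begin{remark}
The lemma, and with it all our results, also holds for undirected graphs, where $W$ is symmetric and $\xi_{wv}=\xi_{vw}$. In (a), treat the two triangular parts of $\eta$ separately. In (b), each independent variable enters at most two rows, so the Hoeffding decomposition shows that the variance bound at most doubles.
\end{remark}

\subsection{Explosion}

For measurable $z(t,x)$ with values in $[0,1]$, put
\[
\cT z(t,x)=1-\exp\Big(-\int_0^tQz(s,x)\,ds\Big).
\]
Inequalities between such functions are understood to hold for all $t$, for a.e.\ $x$.

\begin{lemma}\label{lem.zeta}
We have $\zeta=\cT\zeta$. If $0\le z\le\cT z$ on $[0,t_0]$, then $z\le\zeta$ on $[0,t_0]$. If $W$ is explosive, then $\int\zeta(t,x)\,d\nu(x)>0$ for every $t>0$.
\end{lemma}
\begin{proof}
Let $\zeta_j(t,x)$ be the probability that some member of generation $j$ is born by time $t$, so that $\zeta_0=1$. Count the children of the ancestor that have a descendant $j$ generations below them by time $t$. Their number is Poisson with mean $\int_0^tQ\zeta_j(t-s,x)\,ds$. Thus $\zeta_{j+1}=\cT\zeta_j$. Almost surely, each generation has finitely many members born by time $t$. Hence $\zeta_j\downarrow\zeta$, and $\zeta=\cT\zeta$ by dominated convergence. Since $\cT$ is monotone, $z\le\cT z$ implies $z\le\zeta_j$ for all $j$.

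Finally, suppose that $\zeta(t_0,\cdot)=0$ a.e.\ for some $t_0>0$. Then $\zeta$ vanishes on $[0,t_0]$, so $\zeta(t_0+\cdot,\cdot)$ is a fixed point of $\cT$ and is therefore at most $\zeta$. By induction, $\zeta$ vanishes for all times.
\end{proof}

The next lemma takes the place of Gronwall's inequality.

\begin{lemma}\label{lem.Gronwall}
Suppose that $W$ is not explosive. Let $\theta_i:[0,T]\times K\to[0,1]$ be measurable and satisfy $\theta_i(t)\le h_i+C\int_0^tQ\theta_i\,ds$, where $\|h_i\|_1\to0$. Then $\|\theta_i\|_{1,T}\to0$.
\end{lemma}
\begin{proof}
It suffices to consider subsequences along which $h_i\to0$ a.e. By Fatou's lemma, $\theta=\limsup_i\theta_i$ satisfies $\theta(t)\le1\wedge C\int_0^tQ\theta\,ds$. Put $z(t)=\frac12\theta(t/2C)$. Since $\frac12(1\wedge s)\le1-e^{-s}$,
\[
z(t)\le\tfrac12\Big(1\wedge\int_0^tQz\,ds\Big)\le\cT z(t).
\]
By Lemma~\ref{lem.zeta}, $\theta=0$. Consequently, $\|\theta_i\|_{1,T}\le\|h_i\|_1+C\int_0^T\!\int b\,\theta_i\,d\nu\,ds\to0$ by dominated convergence.
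\end{proof}

\section{Convergence of self-similar IPS}\label{sec.conv}

\subsection{The proof of Theorem~\ref{thm.set}}

We first check that every solution $U$ on $\Sigma$ with data $(W,g)$ comes from a solution on $K$, even when $\Pi$ is far from injective. For $x\in K$, let $u(\cdot,x)$ solve the Lipschitz ODE
\[
\dot\gamma=F(t,\gamma)+\int_\Sigma W(x,\Pi y)D(\gamma,U(t,y))\,d\mu(y),\qquad\gamma(0)=g(x).
\]
Picard iteration shows that $u$ is measurable. Uniqueness for this ODE gives $U(t,y)=u(t,\Pi y)$ for $\mu$-a.e.\ $y$. Hence $u$ solves \eqref{heat}.

Now apply Proposition~\ref{prop.compact} on $X=\Sigma$. It shows that $\cS$ is nonempty and, taking constant data, that $\cS$ is compact. Since $W^n\to W$ and $P_ng\to g$ in $L^1$, every subsequence of $u^n$ has a further subsequence converging to a point of $\cS$. Thus $\dist(u^n,\cS)\to0$.

For the random network, \eqref{trunc} and Lemma~\ref{lem.random}(a) give $\|V_n-W\|_\square\to0$ almost surely. As the kernels are nonnegative, $\|a_{V_n}-a\|_1\le\|V_n-W\|_\square$. Hence $\{a_{V_n}\}$ is uniformly integrable, and the same argument applies. \qed

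\subsection{The proof of Theorem~\ref{thm.main}}

Assume (i), with $W$ of either sign. For two solutions with the same data, \eqref{basic2} reads $\theta(t)\le C\int_0^tQ\theta\,ds$, and Lemma~\ref{lem.Gronwall} gives $\theta=0$. With Theorem~\ref{thm.set}, this proves (ii). The same theorem shows that (ii) implies (iii) and (iv), and it identifies the limits.

It remains to prove the assertions about \eqref{Dstar} for an explosive $W\ge0$. For this model, $z=\sin u$ satisfies the closed equation
\begin{equation}\label{zeq}
\p_tz=\tfrac12(1-z^2)\,Qz .
\end{equation}
Put $S_R=\{a>R\}$ and $\kappa=\int\zeta(T/2,x)\,d\nu(x)$. Then $\nu(S_R)\to0$ as $R\to\infty$, and $\kappa>0$ by Lemma~\ref{lem.zeta}. The following lemma says that a perturbation confined to the nodes of high degree has an effect of fixed size.

\begin{lemma}\label{lem.escape}
If $\sin g=\1_{S_R}$, then every solution of \eqref{heat}, \eqref{Dstar} satisfies $\int\sin u(T,x)\,d\nu(x)\ge\kappa$.
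\end{lemma}
\begin{proof}
Let $\psi(t)=\zeta(t/2)$. Since $\zeta=\cT\zeta$, we have $\psi(0)=0$ and
\[
\p_t\psi=\tfrac12(1-\psi)Q\psi\le\tfrac12(1-\psi^2)Q\psi .
\]
On $S_R$, equation \eqref{zeq} gives $z\equiv1\ge\psi$. Let $h(t)$ be the essential supremum over $x$ of $\sup_{s\le t}(\psi-z)_+(s,x)$. For a.e.\ $x\notin S_R$, at almost every time at which $\psi>z$,
\[
\p_t(\psi-z)\le\tfrac12(1-z^2)Q(\psi-z)+\tfrac12(z^2-\psi^2)Q\psi\le Rh+2Rh .
\]
Therefore $h(t)\le3R\int_0^th\,ds$, and $h=0$. Thus $z(T)\ge\zeta(T/2)$.
\end{proof}

Take $g=\frac\pi2\1_{S_R}$ and let $R\to\infty$. Proposition~\ref{prop.compact} yields a solution with $g=0$ and $\int\sin u(T)\,d\nu\ge\kappa$. Since $u=0$ is also a solution, uniqueness fails.

To prove divergence, let $v^n$ stand for either $u^n$ or $\su^n$, and define
\[
J_n(g)=\E\int\sin v^n(T)\,d\mu .
\]
The functional $J_n$ is continuous on $L^1$ and depends only on the averages $g_w$, $|w|=n$. It is odd, because $D(-u,-v)=-D(u,v)$. The set $\mathcal G$ of functions $K\to\{-\pi,\pi\}$ is closed in $L^1(K,\nu)$, and the sets
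\[
O_j=\{g\in\mathcal G:\ J_n(g)>\kappa/2\text{ for some }n\ge j\}
\]
are open in $\mathcal G$. We claim that they are dense.

Given $g\in\mathcal G$ and $R$, let $\tilde g=\pi/2$ on $S_R$ and $\tilde g=g$ elsewhere. Theorem~\ref{thm.set}, Lemma~\ref{lem.escape}, and Fatou's lemma give $\liminf_nJ_n(\tilde g)\ge\kappa$. Fix $n\ge j$ with $J_n(\tilde g)>\kappa/2$. By Lyapunov's theorem, a nonatomic finite-dimensional vector measure has convex range \cite[Theorem 5.5]{Rud91}. In view of Lemma~\ref{lem.atoms}, there is $S'\subset S_R$ such that
\[
\nu_w(S')=\tfrac34\nu_w(S_R)\quad\text{for all }w\in\Sigma_n .
\]
Let $g'=\pi$ on $S'$, $g'=-\pi$ on $S_R\setminus S'$, and $g'=g$ elsewhere. Then $g'_w=\tilde g_w$ for all $w\in\Sigma_n$, so $g'\in O_j$. Also, $\|g-g'\|_1\le2\pi\nu(S_R)$. This proves the claim.

By Baire's theorem, $\bigcap_j\big(O_j\cap(-O_j)\big)$ is a dense $G_\delta$ subset of $\mathcal G$. For $g$ in this set, $\limsup J_n(g)\ge\kappa/2$ and $\liminf J_n(g)\le-\kappa/2$. Hence $v^n(T)$ does not converge in $L^1$, even in distribution. \qed

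\subsection{The proof of Theorem~\ref{thm.Vlasov}}\label{sec.Vlasov}

Equip $K\times\R^N$ with the measure $\nu(dx)\fm_0^x(dz)$. Solutions of \eqref{Vlasov} are exactly the families $\fm^x_t=U(t,x,\cdot)_*\fm^x_0$, where $U$ is a solution on this space with kernel $W(x,x')$ and initial datum $(x,z)\mapsto z$. Such a $U$ exists by Proposition~\ref{prop.compact}.

Suppose that a label space has a coordinate $x$ with law $\nu$, and denote by a bar the conditional mean given $x$. Then $\overline{Q_W\theta}=Q\bar\theta$. For two solutions $U$ and $U'$, we therefore get $\bar\theta(t)\le C\int_0^tQ\bar\theta\,ds$ from \eqref{basic2}. By Lemma~\ref{lem.Gronwall}, $U=U'$.

By Kantorovich duality, the optimal transport cost for the metric $1\wedge|z-z'|$ lies between $\frac12d_{BL}$ and $2d_{BL}$. For $w\in\Sigma_m$ and $x\in K$, let $\gamma^{w,x}$ be an optimal coupling of $(p_j)_{j\in\Sigma_\ell}$ and $\fm^x_0$ for the cost $1\wedge|u_{wj}(0)-z|$. It can be chosen measurably in $x$ \cite[Corollary 5.22]{Vil09}. Consider
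\[
X=\Sigma_m\times K\times\Sigma_\ell\times\R^N\quad\text{with the measure}\quad p_w\,\nu_w(dx)\,\gamma^{w,x}(dj,dz).
\]
The law of $(x,z)$ is $\nu(dx)\fm^x_0(dz)$, and that of $(w,j)$ is $p_wp_j$. Hence $U(t,x,z)$ and $u_{wj}(t)$ are both solutions on $X$, with kernels $V=W(x,x')$ and $V'=W_{wj,w'j'}$. Comparing each kernel with $W_{ww'}$, we find
\[
\|V-V'\|_1\le\|W-W^m\|_1+\|W^m-W^{m+\ell}\|_1\le2\|W-W^m\|_1 .
\]
Let $\theta=1\wedge|U-u_{wj}|$. Then $\|\theta(0)\|_1\le2\Delta_{m,\ell}(0)$ and $\Delta_{m,\ell}(t)\le2\|\bar\theta(t)\|_1$. Conditioning \eqref{basic2} on $x$ gives
\begin{equation}\label{Vl-ineq}
\bar\theta(t)\le h+C\int_0^tQ\bar\theta\,ds,\qquad\|h\|_1\le C\big(\Delta_{m,\ell}(0)+\|W-W^m\|_1\big).
\end{equation}
Lemma~\ref{lem.Gronwall} completes the proof. \qed

\section{The rate of convergence}\label{sec.rate}

\subsection{The proof of Theorem~\ref{thm.Osgood}(a)}

For $0\le\theta\le1$, the Hardy--Littlewood rearrangement inequality gives
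\begin{equation}\label{bathtub}
\int Q\theta=\int b\,\theta\le\Lambda(\|\theta\|_1).
\end{equation}
We also use the Osgood--Bihari lemma: under \eqref{Osgood}, a bounded measurable function $E\ge0$ with $E(t)\le\epsilon+r\int_0^t(E+\Lambda(E))\,ds$ satisfies $E(t)\le\Phi_{rt}(\epsilon)$.

Since $\zeta=\cT\zeta\le\int_0^tQ\zeta\,ds$, these two facts give $\|\zeta(t)\|_1=0$. So $W$ is not explosive. Applied to \eqref{Vl-ineq}, they give the bound on $\Delta_{m,\ell}$.

As $u^n(t,\cdot)$ is constant on cylinders of length $n$, averaging a kernel in its second variable does not change its action on $u^n$. Thus
\begin{equation}\label{onevar}
|M_{W-W^n}[u^n]|=|M_{W-P_nW}[u^n]|\le a_{W-P_nW}.
\end{equation}
Integrating \eqref{basic}, we find that $E_1(t)=\|u(t)-u^n(t)\|_1$ satisfies
\[
E_1(t)\le\epsilon_n+L\int_0^t\big(E_1+\Lambda(E_1)\big)ds .
\]
This is the deterministic estimate.

For the random network, note that $\E b_{V_n}\le P_nb$. Hence, for $0\le\theta\le1$,
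\[
\int Q_{V_n}\theta=\int b_{V_n}\theta\le\int b\,P_n\theta+\|\beta_n\|_1\le\Lambda(\|\theta\|_1)+\|\beta_n\|_1 .
\]
Take $c_{wv}=D(u_w,u_v)$ in \eqref{Z}, so that $Z^n=M_\eta[u^n]$. Apply \eqref{basic} to $\su^n$ and $u^n$, with $V=V_n$ and $V'=W^n$. By \eqref{trunc} and Lemma~\ref{lem.random}(a), almost surely for large $n$, the function $E_2(t)=\|\su^n(t)-u^n(t)\|_1$ satisfies
\[
E_2(t)\le C(\delta_n+\tau_n)+L\int_0^t\big(E_2+\Lambda(E_2)\big)ds .
\]
It remains to apply the Osgood--Bihari lemma to $E_1+E_2$ with $r=2L$. \qed

\subsection{The proof of Theorem~\ref{thm.Osgood}(b)}\label{sec.rankone}

Consider the model \eqref{Dstar} on a label space $X$ with the kernel $a(x)a(y)/\|a\|_1$. Let $\hat\nu$ be the probability measure $a(x)\,dx/\|a\|_1$, and let $Y(t)=\int z(t,x)\,d\hat\nu(x)$, where $z=\sin u$. Equation \eqref{zeq} becomes
\begin{equation}\label{rankone}
\p_tz=\tfrac12a\,(1-z^2)(z+Y).
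\end{equation}

\begin{lemma}\label{lem.cascade}
Suppose $z(0)\ge0$ and $Y(0)>0$. Then $Y$ is nondecreasing. If $Y(t_0)\ge\sigma$ for some $\sigma\in(0,\frac12]$, then for every $R>0$,
\[
Y(t)\ge\tfrac12\hat\nu\{a\ge R\}\qquad\text{for }t_0+3R^{-1}\log(1/\sigma)\le t\le T .
\]
\end{lemma}
\begin{proof}
As long as $Y>0$, equation \eqref{rankone} keeps $z$ nonnegative, and so $z$ and $Y$ are nondecreasing. By continuity, this persists up to time $T$. If $a(x)\ge R$ and $t\ge t_0$, then $\p_t\log(z+\sigma)\ge3R/8$ as long as $z\le\frac12$. In that range $\sigma\le z+\sigma\le1$. Hence $z(\cdot,x)$ reaches $\frac12$ within time $3R^{-1}\log(1/\sigma)$.
\end{proof}

Now let $X=K$ and $A(s)=\|a\|_1^{-1}\int_0^sa^*$. By hypothesis, $\int_0^1ds/A(s)<\infty$. For $j\ge0$, put $q_j=\exp(-2^j)$, define $s_j$ by $A(s_j)=q_j$, and let $R_j=a^*(s_j)$. Then $\hat\nu\{a\ge R_j\}\ge q_j$. For $j\ge1$,
\[
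2^{j-1}=\log\frac{q_{j-1}}{q_j}=\int_{s_j}^{s_{j-1}}\frac{A'(s)}{A(s)}\,ds\le\frac{R_j}{\|a\|_1}\int_{s_j}^{s_{j-1}}\frac{ds}{A(s)} .
\]
Therefore $\sum_j2^j/R_j<\infty$. By Lemma~\ref{lem.cascade}, $Y$ passes from $q_{j+1}/2$ to $q_j/2$ in time at most $t_j=3(2^{j+1}+1)/R_j$. Choose $J$ with $\sum_{j\ge J}t_j\le T$.

Take $g\equiv\epsilon\in(0,1)$. Then $Y(0)\ge q_j/2$ for some $j\ge J$, and hence every solution has $Y(T)\ge q_J/2$. This bound does not depend on $\epsilon$. Letting $\epsilon\to0$ in Proposition~\ref{prop.compact}, we obtain a nonzero solution with $g=0$. By Theorem~\ref{thm.main}, $W$ is explosive. \qed

\subsection{The proof of Theorem~\ref{thm.rate}}

The solution $u$ is unique by Theorems~\ref{thm.Osgood}(a) and~\ref{thm.main}, and it lies in $C(0,T;L^2)$ by \eqref{apriori}. Since $P_n$ is an orthogonal projection,
\begin{equation}\label{best}
\|u-u^n\|_{2,T}\ge\cE_n,\qquad\|u-\su^n\|_{2,T}\ge\cE_n .
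\end{equation}
For any kernel $V$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(Q_V\theta)^2\le2b_V\,Q_V(\theta^2).
\end{equation}

(a) By \eqref{CS}, $\|Q\theta\|_2\le\sqrt2\|b\|_\infty\|\theta\|_2$. So $G(t,u)=F(t,u)+M_W[u]$ is Lipschitz on $L^2(\Sigma)$, and the classical quasi-optimality argument for Galerkin schemes applies. Indeed, $\p_t(P_nu-u^n)=P_n(G(t,u)-G(t,u^n))$ and $P_nu(0)=u^n(0)$. Therefore
\[
\|u(t)-u^n(t)\|_2\le\cE_n+C\int_0^t\|u-u^n\|_2\,ds,
\]
and $\|u-u^n\|_{2,T}\le C\cE_n$. Taking instead the $L^2$ norm in \eqref{basic} and using \eqref{onevar}, we get
\[
\|u-u^n\|_{2,T}\le C\big(\|g-P_ng\|_2+\|W-P_nW\|_{2,1}\big).
\]
Together with \eqref{best}, this proves (a).

(b) When the mean degree grows slowly, the operators $Q_{V_n}$ need not be uniformly bounded on $L^2$. We need them only on functions $0\le\theta\le1$, and there the nodes of atypical degree contribute a term of higher order.

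Let $H=\{\beta_n>1\}$. Since $\E b_{V_n}\le2$, we have $b_{V_n}\le3$ off $H$ and $b_{V_n}\le3\beta_n$ on $H$. On $H$, it follows that $Q_{V_n}\theta\le2b_{V_n}\le6\beta_n^2$. Off $H$, we use \eqref{CS}. This gives
\begin{equation}\label{almost}
\|Q_{V_n}\theta\|_2^2\le36\|\beta_n\|_4^4+6\int b_{V_n}\theta^2\le18\|\theta\|_2^2+54\|\beta_n\|_4^4 .
\end{equation}
Put $y^n=\su^n-u^n$ and $Z^n=M_\eta[u^n]$. Since now $\E V_n=W^n$,
\[
\p_ty^n=Z^n+\big(F(t,\su^n)-F(t,u^n)\big)+\big(M_{V_n}[\su^n]-M_{V_n}[u^n]\big).
\]
Apply \eqref{almost} with $\theta=1\wedge|y^n|$ and use Lemma~\ref{lem.random}(b). Almost surely, for large $n$ and all $t\le T$,
\begin{equation}\label{twosided}
\Big\|y^n(t)-\int_0^tZ^n\,ds\Big\|_2\le C\int_0^t\|y^n\|_2\,ds+C\delta_n^2 .
\end{equation}
The same lemma gives $\int_0^T\|Z^n\|_2\,ds\le C\delta_n$. By Gronwall's inequality, $\|y^n\|_{2,T}\le C\delta_n$. Together with (a), this proves (b).

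(c) Define
\[
\sigma^2(t)=\iint W(1-\rho W)\Big|\int_0^tD(u(s,x),u(s,y))\,ds\Big|^2d\nu(x)\,d\nu(y).
\]
The inner integrand is continuous in $s$, so the hypothesis provides $t_0\le T$ with $\sigma(t_0)>0$. For uniform weights,
\[
\delta_n^{-2}\,\E\Big\|\int_0^{t_0}Z^n\,ds\Big\|_2^2=\sum_{w,v}p_wp_vW_{wv}(1-\rho_nW_{wv})\Big|\int_0^{t_0}D(u_w,u_v)\,ds\Big|^2\longrightarrow\sigma^2(t_0),
\]
because $W^n\to W$ and $u^n\to u$. Apply Lemma~\ref{lem.random}(b) with $q=2$ and the constants $c_{wv}=T^{-1}\int_0^{t_0}D(u_w,u_v)\,ds$. It shows that $\delta_n^{-1}\|\int_0^{t_0}Z^n\,ds\|_2\to\sigma(t_0)$ almost surely. By \eqref{twosided},
\[
\Big\|\int_0^{t_0}Z^n\,ds\Big\|_2\le C\|y^n\|_{2,T}+C\delta_n^2,
\]
so $\|y^n\|_{2,T}\ge c\delta_n$ for large $n$. On the other hand, (a) and \eqref{best} give
\[
\|y^n\|_{2,T}\le\|u-\su^n\|_{2,T}+C\cE_n\le C\|u-\su^n\|_{2,T}.
\]
Combining the last two bounds with \eqref{best} proves (c). \qed

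\subsection{Generalized Lipschitz spaces}

The modulus of continuity in \cite{Med26} is built from translations between sibling cells. For a general IFS, we replace them by the maps $f_{wj}\circ f_{wi}^{-1}$. Let $B$ be $\R^N$ or $L^1(K,\nu)$. For $\phi\in L^2(K,\nu;B)$, put
\[
\omega(\phi,m)^2=\sum_{|w|=m}\sum_{i,j\in[k]}p_wp_ip_j\int\|\phi(f_{wi}(x))-\phi(f_{wj}(x))\|_B^2\,d\nu(x).
\]
For $\alpha>0$, let $\Lip(\alpha,B)$ consist of all $\phi$ with $\omega(\phi,m)=O(\lambda^{\alpha m})$. It contains all $\alpha$-H\"older functions.

\begin{lemma}\label{lem.Lip}
We have $\frac12\omega(\phi,n)\le\|\phi-P_n\phi\|_{L^2(B)}\le\sum_{m\ge n}\omega(\phi,m)$.
\end{lemma}
\begin{proof}
For $|w|=m$, the value of $(P_{m+1}-P_m)\phi$ on $[wi]$ is $\sum_jp_j\int(\phi\circ f_{wi}-\phi\circ f_{wj})\,d\nu$. Jensen's inequality gives $\|(P_{m+1}-P_m)\phi\|_{L^2(B)}\le\omega(\phi,m)$, and we sum over $m\ge n$. Conversely, $\omega(\phi,n)$ is the $L^2$ norm of $\phi(x)-\phi(x')$, where $x\in\Sigma$ has law $\mu$ and $x'$ is obtained by resampling letter $n+1$. Since $P_n\phi(x)=P_n\phi(x')$, the triangle inequality gives the lower bound.
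\end{proof}

Theorem~\ref{thm.rate} and Lemma~\ref{lem.Lip} yield the following.

\begin{corollary}\label{cor.rate}
Let $b\in L^\infty$ and $g\in\Lip(\alpha,\R^N)$, and suppose that $x\mapsto W(x,\cdot)$ belongs to $\Lip(\alpha,L^1)$. Then, for every IFS and all weights,
\[
\|u-u^n\|_{2,T}\le C\lambda^{\alpha n}.
\]
If also $0\le W\le1$, then $\|u-\su^n\|_{2,T}\le C(\lambda^{\alpha n}+\delta_n)$ almost surely for all large $n$. Conversely, the first estimate can hold only if $u(t,\cdot)\in\Lip(\alpha,\R^N)$ for every $t\in[0,T]$.
\end{corollary}

By Lemma~\ref{lem.Lip}, our hypotheses on the data hold whenever $\|g-P_ng\|_2$ and $\|W-W^n\|_2$ are $O(\lambda^{\alpha n})$. By \cite[Lemma 7.5]{Med26}, this is the case under the assumptions of \cite[Theorem 7.7]{Med26}.

\section{Examples}\label{sec.examples}

In the first two examples, $K$ is the Sierpinski gasket with its natural measure, so $k=3$ and $\lambda=\frac12$. In the last two, $K=[0,1]$ with the dyadic IFS and Lebesgue measure.

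\begin{example}[The sampling error cannot be omitted]\label{ex.random}
Take $W\equiv\frac12$, $F=0$, $D\equiv1$, $g=0$, and $\rho_n=1$. Then $u=u^n=t/2$, while Theorem~\ref{thm.rate} gives $\|u-\su^n\|_{2,T}\asymp3^{-n/2}$ almost surely. The bounds stated for the random network in Theorems 4.3 and 7.7 of \cite{Med26} are $0$ and $C2^{-n}$ in this case. They therefore require the additional term $\delta_n$. More generally, for Lipschitz data satisfying the hypotheses of Theorem~\ref{thm.rate}(c), the dense random network on the gasket converges at the exact rate $3^{-n/2}$.
\end{example}

\begin{example}[A singular kernel]
Let $W(x,y)=|x-y|^{-1}$, the singularity that occurs in acoustic scattering by screens. We have $\nu(B(x,r))\asymp r^s$ with $s=\log3/\log2\in(1,2)$. Hence $b\in L^\infty$, but $W\notin L^2$. For $h=|x-x'|$,
\[
\|W(x,\cdot)-W(x',\cdot)\|_1\le Ch^{s-1}+Ch\int_{|x-y|>2h}|x-y|^{-2}\,d\nu(y)\le Ch^{s-1}.
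\]
For Lipschitz $g$, Corollary~\ref{cor.rate} gives $\|u-u^n\|_{2,T}\le C(2/3)^n$.
\end{example}

\begin{example}[Loss of the exponent]\label{ex.loss}
Consider \eqref{Dstar} with $W(x,y)=a(x)a(y)$, $a(x)=\log(1/x)$, and $g=\pi\1_{[1/3,1]}$. Condition \eqref{Osgood} holds, the unique solution is $u\equiv g$, and $\epsilon_n\le Cn2^{-n}$.

The network has the rank-one kernel generated by $P_na$, so Lemma~\ref{lem.cascade} applies to it. Initially, $z=\sqrt3/2$ on the cell containing $1/3$ and $z=0$ elsewhere. Hence $Y(0)\ge2^{-n-1}$. For $1\le j\le n$, we have $P_na\ge j\log2$ on $[0,2^{-j}]$, a set of $\hat\nu$-measure at least $2^{-j}$. So for $1\le i\le n$ and $j=\lceil i/2\rceil$, the function $Y$ passes from $2^{-i-1}$ to $2^{-j-1}$ in time at most $3(i+1)/j\le9$.

With $\vartheta=2^{-\lfloor T/9\rfloor}$, we obtain $Y(T)\ge\frac14\,2^{-\vartheta n}$. Since $Y^2\le\|a\|_2^2\|z\|_1\le2\|u^n-u\|_1$,
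\[
\|u-u^n\|_{1,T}\ge\tfrac1{32}\,2^{-2\vartheta n}.
\]
Thus the order of convergence decays exponentially in $T$, as in \eqref{holder}.
\end{example}

\begin{example}[The Kuramoto model on a power law graphon]
Nonuniqueness is not peculiar to \eqref{Dstar}. Let $F=0$, $D(u,v)=\sin(v-u)$, and $W(x,y)=a(x)a(y)$, where $a(x)=(1-\gamma)x^{-\gamma}$ and $0<\gamma<1$. This is the power law graphon of \cite{Med19}. Choose $H=[0,h]$ with $\int_Ha=\frac14$. We show that a nonstationary solution starts from the equilibrium $\pi\1_H$.

Let $u$ be a solution with $g=(\pi-\epsilon)\1_H$, $0<\epsilon<\frac12$. Writing $\int ae^{iu}\,dx=Y_1+iY_2$, we have
\[
\p_tu=a(Y_2\cos u-Y_1\sin u),\qquad Y_2(0)>0 .
\]
As long as $Y_2>0$, the values of $u$ stay in $[0,\pi]$ and $\p_t\sin u\ge-a\sin u$. Hence $Y_2$ never vanishes. For $t\le t_0=T\wedge(2a(h))^{-1}$, we have $u\le\frac12$ off $H$, and so $Y_1\ge\frac34\cos\frac12-\frac14>\frac25$. On $H$, the function $v=\pi-u$ then satisfies
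\[
\p_tv=a(Y_2\cos v+Y_1\sin v)\ge\tfrac13a\,(Y_2+v)\qquad\text{whenever }v\le1 .
\]
In particular, $v\ge\epsilon$, and the inequality $v\ge1$ persists once it holds. Since $\int u\,dx$ is conserved,
\[
Y_2\ge c\int_{K\setminus H}u\,dx=c\int_H(v-\epsilon)\,dx .
\]

Let $2^{-j}\le h$. Once $v\ge1$ on $[0,2^{-j-1}]$, we have $Y_2\ge c2^{-j}$, and therefore $v\ge1$ on $[0,2^{-j}]$ after a further time $Cj2^{-\gamma j}$. These constants do not depend on $\epsilon$. The cascade starts at once: $v\ge1$ on $[0,2^{-j}]$ by time $C2^{-\gamma j}\log(1/\epsilon)$, which tends to zero as $j\to\infty$. Since $\sum_jj2^{-\gamma j}<\infty$, there is $J$ independent of $\epsilon$ such that $v(t_0)\ge1$ on $[0,2^{-J}]$. Letting $\epsilon\to0$ in Proposition~\ref{prop.compact} gives the second solution.
\end{example}

\section{Discussion}\label{sec.discuss}

The geometry of the IFS places no restriction on the continuum limit. Overlaps are harmless because the networks live on the symbolic space and every limit descends to $K$. The only obstruction lies in the kernel. Nodes of arbitrarily high degree can amplify a vanishing perturbation to a finite size in finite time, and the explosion of the branching process detects exactly this.

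Three limitations remain. First, Theorem~\ref{thm.main} concerns all admissible interactions at once, and a particular model, such as a dissipative one, may behave well on an explosive kernel. Second, for signed kernels we have proved only that nonexplosion is sufficient. Third, the lower bound in Theorem~\ref{thm.rate}(c) is established for uniform weights; for other weights, $\delta_n$ is only shown to be an upper bound for the sampling error.

\end{document}
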